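\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Splitting a Mahler measure]{Splitting the Mahler measure of a Calabi--Yau hypersurface, and special $L$-values in weights three, four and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papanikolas, Rogers and Samart evaluated the Mahler measure of a Calabi--Yau threefold as $8L'(f,0)-28\zeta'(-2)$, where $f$ is the newform of weight $4$ and level $8$. We show that each of these two terms is itself a Mahler measure, and that the splitting persists for every value of the parameter and every number of variables. We then evaluate one of the two summands in five, six and eight variables. In six variables it is $-8L'(f,-1)$, for the same newform $f$. In eight variables it is a rational combination of $\zeta'(-4)$ and an $L$-value of the newform of weight $6$ and level $4$.
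\end{abstract}

\maketitle

\section{Introduction}

The Mahler measure $\m(P)$ of a nonzero Laurent polynomial $P$ is the mean value of $\log|P|$ on the unit torus. Since the work of Deninger, Boyd and Rodriguez Villegas \cite{Deninger,Boyd,RV}, it has been expected to equal a special $L$-value for many polynomials. One testing ground is the family
\[
R_{d,k}:=(x_1-x_1^{-1})\cdots(x_d-x_d^{-1})-k .
\]
For even $d$ its measure does not change if each factor is replaced by $x_j+x_j^{-1}$. The cases $d=2$ and $d=3$ lead to elliptic curves and $K3$ surfaces \cite{RV,Rogers,Samart}. Let
\[
h=\eta^6(4\tau),\qquad f=\eta^4(2\tau)\eta^4(4\tau),\qquad g=\eta^{12}(2\tau).
\]
These are newforms of weights $3$, $4$, $6$ and levels $16$, $8$, $4$. For $d=4$, Papanikolas, Rogers and Samart \cite[Thm.~1.1]{PRS} proved
\begin{equation}\label{E:PRS}
\m(R_{4,16})=8L'(f,0)-28\zeta'(-2).
\end{equation}

Since then, Brunault and Neururer \cite{BN} have treated elliptic modular surfaces, and Golyshev and Kerr \cite{GK} have studied regulators of hypergeometric Calabi--Yau threefolds. According to Zhou \cite{Zhou}, Brunault and Wang have recently proved the conjectures of Rodriguez Villegas on $\m(1+x_1+\dots+x_n)$ for $n=4,5$. Those formulas involve newforms of weights $3$ and $4$ and levels $15$ and $6$, and they are the closest relatives of ours that we know.

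In this paper we refine \eqref{E:PRS} and carry it to more variables. Define
\[
M(x):=\begin{pmatrix}x&-x^{-1}\\ x&x^{-1}\end{pmatrix},\qquad
C_d:=\tr\bigl(M(x_1)\cdots M(x_d)\bigr).
\]
Thus $C_d$ is a signed sum of the $2^d$ monomials $x_1^{\pm1}\cdots x_d^{\pm1}$.

\begin{theorem}\label{T:main}
For every $d\ge1$,
\begin{equation}\label{E:split}
\m(R_{d,2^d})=\m(C_d-2^{1+d/2})+\m(C_d).
\end{equation}
For $d=4$ the summands are the two terms of \eqref{E:PRS}:
\begin{equation}\label{E:4}
\m(C_4-8)=8L'(f,0),\qquad \m(C_4)=-28\zeta'(-2).
\end{equation}
In five, six and eight variables,
\begin{align}
\m(C_5)&=-2L'(h,-1),\label{E:5}\\
\m(C_6)&=-8L'(f,-1),\label{E:6}\\
\m(C_8)&=-\tfrac{64}{3}L'(g,-1)+\tfrac{248}{3}\zeta'(-4).\label{E:8}
\end{align}
\end{theorem}

By the functional equations, the last three formulas say that
\begin{gather*}
\m(C_5)=\frac{384}{\pi^5}L(h,4),\qquad \m(C_6)=\frac{1536}{\pi^6}L(f,5),\\
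\m(C_8)=\frac{15360}{\pi^8}L(g,7)+\frac{62\zeta(5)}{\pi^4}.
\end{gather*}
We deduce \eqref{E:4} from \eqref{E:split} and the results of \cite{PRS}. Most of the work lies in \eqref{E:5}--\eqref{E:8}. The proof of \eqref{E:6} uses the method of Rogers and Zudilin \cite{RZ}, written with Mellin transforms. That method handles double integrals of Eisenstein series, whereas $\m(C_8)$ is a triple integral. We convert it to a Petersson product and evaluate the product by identities between lattice sums.

Put $a_n:=4^{-n}\binom{2n}{n}$. We will show that
\begin{equation}\label{E:series}
1+\sum_{n=1}^\infty\frac{4n+1}{2n(2n+1)}(-1)^{dn}a_n^d=d\log2-2\m(C_d).
\end{equation}
Theorem~\ref{T:main} therefore evaluates this hypergeometric series for $d=5,6,8$. The case $d=4$ is \cite[Thm.~3.1]{PRS}.

Formula \eqref{E:split} is the case $r=1$ of the next theorem. For $d=2$, this theorem is a functional equation of Lal\'in and Rogers \cite{LR}.

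\begin{theorem}\label{T:FE}
If $d\ge1$, $r\in\mathbb C$ and $0<|r|\le1$, then
\[
\m(R_{d,2^d/r^2})=\m\bigl(C_d-2^{d/2}(r^{-1}+r)\bigr)+\m\bigl(C_d-2^{d/2}i(r^{-1}-r)\bigr).
\]
\end{theorem}

The parameter $k=2^d/r^2$ here takes every value with $|k|\ge2^d$, which is the range in which $\m(R_{d,k})$ is given by a convergent hypergeometric series. We make no claim for $|k|<2^d$.

\section{A functional equation}

Let $x_1,x_2,\dots$ be independent and uniform on the unit circle, and write $\EE$ for expectation. The matrix $U_d:=2^{-d/2}M(x_1)\cdots M(x_d)$ lies in $SU(2)$. Put
\[
\alpha_d:=|(U_d)_{11}|^2,\qquad v_d:=\log\frac{\alpha_d}{1-\alpha_d}.
\]
Let $P_l$ be the Legendre polynomials, so that $P_{2n}(0)=(-1)^na_n$ and $P_{2n+1}(0)=0$.

\begin{lemma}\label{L:walk}
We have $\EE P_l(2\alpha_d-1)=P_l(0)^d$. In particular, $\alpha_d$ and $1-\alpha_d$ have the same law. Moreover,
\begin{align}
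\m(C_d-2^{d/2}k)&=\frac d2\log2+\EE\log\max_\pm\biggl|\frac{k\pm\sqrt{k^2-4\alpha_d}}2\biggr|,\label{E:jensen}\\
\m(C_{d+e})&=\m(C_d)+\m(C_e)+\tfrac14\EE|v_d-\tilde v_e|,\label{E:add}
\end{align}
where a tilde denotes an independent copy.
\end{lemma}

\begin{proof}
Set $p_l(U)=P_l(2|U_{11}|^2-1)$. By the addition theorem, the mean of $p_l(UDU')$ over diagonal $D\in SU(2)$ is $p_l(U)p_l(U')$. The first claim follows by induction.

Varying $x_d$ shows that $\tr U_d=2\sqrt{\alpha_d}\cos\theta$, with $\theta$ uniform and independent of $\alpha_d$. Jensen's formula now gives \eqref{E:jensen}. In particular, $2\m(C_d)=d\log2+\EE\log\alpha_d$. Jensen's formula in $x_d$, applied to $(U_d\tilde U_e)_{11}$, gives
\begin{align*}
\EE\log\alpha_{d+e}&=\EE\log\max\{\alpha_d\tilde\alpha_e,(1-\alpha_d)(1-\tilde\alpha_e)\}\\
&=\EE\log\alpha_d+\EE\log\alpha_e+\tfrac12\EE|v_d+\tilde v_e|.
\end{align*}
Since $\tilde v_e$ is symmetric, this proves \eqref{E:add}.
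\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FE}]
Call the two measures on the right $m_+$ and $m_-$. Put $t=r^2$, $\xi=2\alpha_d-1$ and $\Delta=\sqrt{1-2\xi t+t^2}$. For small $r$, formula \eqref{E:jensen} and the symmetry of $\xi$ give
\[
m_\pm=\log|2^{d/2}/r|+\EE\log|(1\pm t+\Delta)/2|.
\]
Integrating $\sum P_l(\xi)t^l=1/\Delta$ yields
\begin{align*}
\sum_{l\ge1}P_l(\xi)\frac{t^l}l&=-\log\frac{(1+t+\Delta)(1-t+\Delta)}4,\\
\sum_{l\ge0}P_l(\xi)\frac{t^{l+1}}{l+1}&=\log\frac{1+t+\Delta}{1-t+\Delta}.
\end{align*}
Hence
\begin{align}
m_++m_-&=\log|2^d/t|-\Re\sum_{n\ge1}(-1)^{dn}a_n^d\frac{t^{2n}}{2n},\label{E:sum}\\
m_+-m_-&=\Re\sum_{n\ge0}(-1)^{dn}a_n^d\frac{t^{2n+1}}{2n+1}.\label{E:diff}
\end{align}
For $0<|r|<1$ neither polynomial vanishes on the torus, so $m_\pm$ are harmonic there and both identities persist. They extend to $|r|=1$ because the Mahler measure is continuous in the coefficients \cite{Boyd2}. Finally, expanding the logarithm shows that the right side of \eqref{E:sum} is $\m(R_{d,2^d/t})$.
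\end{proof}

Subtracting \eqref{E:diff} from \eqref{E:sum} at $r=1$ proves \eqref{E:series}.

\section{A formula for $L(f,5)$}\label{S:six}

From now on $y=\Im\tau$, $q=e^{\pi i\tau}$, and $\vartheta_2,\vartheta_3,\vartheta_4$ are Jacobi's theta constants. Put $\alpha=\vartheta_2^4/\vartheta_3^4$ and $F(\alpha)={}_2F_1(\frac12,\frac12;1;\alpha)$. On the axis $\tau=iy$ we regard all of these as functions of $y$. There,
\begin{equation}\label{E:classical}
F(\alpha)=\vartheta_3^2,\qquad F(1-\alpha)=y\vartheta_3^2,\qquad \frac{\d\alpha}{\d y}=-\pi\alpha(1-\alpha)\vartheta_3^4 .
\end{equation}
In this section $z=4\alpha(1-\alpha)$ and $\chi=\chi_{-4}$. Clausen's formula reads $\sum a_n^3z^n=\vartheta_3^4$ for $y\ge1$. We use two classical Eisenstein series,
\begin{align*}
E_0&:=(1-2\alpha)\vartheta_3^8=1-16\sum_{n\ge1}\sigma_3(n)(q^n-16q^{4n}),\\
E_1&:=\sqrt z\,E_0=8\sum_{n\ge1}\chi(n)\sigma_3(n)q^{n/2}.
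\end{align*}
Both satisfy $E_j(1/y)=-y^4E_j(y)$. Let $A_j$ be the primitive of $E_j$ in $y$, normalized by $A_0=y+o(1)$ and $A_1=o(1)$ at infinity.

\begin{lemma}\label{L:six}
We have $\displaystyle\m(C_6)=\frac\pi8\int_0^\infty y^2A_0E_1\,\d y$.
\end{lemma}

\begin{proof}
The function $w=F(1-\alpha)^2-F(\alpha)^2=(y^2-1)\vartheta_3^4$ satisfies Clausen's equation $D^3w=z(D+\frac12)^3w$, where $D=z\,\d/\d z$. It is odd in $1-2\alpha=\sqrt{1-z}$, and $w\sim\frac4\pi\sqrt{1-z}$ as $z\to1$. So $J(s)=\int_0^1wz^{s-1}\d z$ is half the integral over a loop from $0$ around $1$. Integration by parts on this loop gives $(s+\frac12)^3J(s+1)=s^3J(s)$. Since $J(s)\sim2\pi^{-1/2}s^{-3/2}$, we get $J(n+\frac12)=2\pi a_n^3$. In other words,
\[
a_n^3=\frac12\int_1^\infty z^n(y^2-1)E_1\,\d y .
\]
Under this probability measure, $z$ has the law of a product of three independent squared cosines. The mean of $\log z$ is therefore $-6\log2$.

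Differentiation shows that, for $y\ge1$,
\[
\sum_{n\ge1}\frac{a_n^3z^n}{n}=\log\frac{64}z-\pi A_0,\qquad
\sum_{n\ge0}\frac{a_n^3z^n}{2n+1}=-\frac{\pi A_1}{2\sqrt z}.
\]
Take means, and use \eqref{E:sum} and \eqref{E:diff} with $d=6$ and $r=1$:
\begin{equation}\label{E:both}
\begin{split}
m_++m_-&=\frac\pi4\int_1^\infty(y^2-1)A_0E_1\,\d y,\\
m_+-m_-&=-\frac\pi4\int_1^\infty(y^2-1)A_1E_0\,\d y .
\end{split}
\end{equation}
Thus
\[
\frac8\pi\m(C_6)=\int_1^\infty y^2A_0E_1\,\d y+\int_1^\infty y^2A_1E_0\,\d y+A_0(1)A_1(1).
\]
Now $y^2E_0(y)$ is the derivative of $A_0(1/y)$. Integrating by parts, the last two terms add up to
\[
-\int_1^\infty A_0(1/y)E_1(y)\,\d y=\int_0^1y^2A_0E_1\,\d y.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:six}
We have $\m(C_6)=1536L(f,5)/\pi^6$.
\end{theorem}

\begin{proof}
Let $\Lambda(s)=\pi^{-s}\Gamma(s)\zeta(s)L(\chi,s)$. It satisfies $\Lambda(s)=\Lambda(1-s)$, and its only poles are at $1$ and $0$, with residues $\pm\frac14$. Put $\Psi(s)=\Lambda(s)\Lambda(s-3)=\Psi(4-s)$ and
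\[
I=\frac1{2\pi i}\int_{\Re s=2}\Psi(s)(s-2)2^s\,\d s.
\]
The Mellin transform of $E_1$ is
\[
\widehat E_1(s)=8(2/\pi)^s\Gamma(s)L(\chi,s)L(\chi,s-3)=-\widehat E_1(4-s).
\]
In particular, $\widehat E_1(4)=2880\Lambda(4)/\pi^3$. Also,
\[
A_0=y+\frac{16}{2\pi i}\int_{\Re s=5}\pi^{-s}\Gamma(s-1)\zeta(s)\zeta(s-3)(1-4^{2-s})y^{1-s}\,\d s .
\]
Lemma~\ref{L:six} therefore gives
\[
\frac{\pi^2}{16}\m(C_6)=\frac{45}2\Lambda(4)-\frac1{2\pi i}\int_{\Re s=5}\Psi(s)(s-2)(s-3)(2^s-2^{4-s})\,\d s .
\]
Move the contour to $\Re s=2$. The only pole crossed is $s=4$, with residue $\frac{15}2\Lambda(4)$. On the new line write $(s-2)(s-3)=(s-2)^2-(s-2)$. By the symmetry $s\mapsto4-s$, the first term contributes $0$ and the second contributes $-2I$. Hence
\begin{equation}\label{E:I}
\frac{\pi^2}{16}\m(C_6)=15\Lambda(4)+2I .
\end{equation}

Next let $\Theta(y)=\vartheta_3^2$, so that $\Theta-1$ has Mellin transform $4\Lambda(s)$. The Rankin--Cohen bracket of $\vartheta_3^2(2\tau)$ and $\vartheta_3^2(4\tau)$ lies in $S_4(\Gamma_0(8))=\mathbb Cf$. Comparing first coefficients,
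\[
2\Theta(y)\Theta'(2y)-\Theta'(y)\Theta(2y)=4\pi f(iy/2).
\]
Integrate against $y^4\,\d y$. The terms linear in $\Theta-1$ give $15\Lambda(4)$. By Parseval's formula, the quadratic terms give $2I$. The right side gives $96L(f,5)/\pi^4$. Now apply \eqref{E:I}.
\end{proof}

\section{Formulas for $L(g,7)$ and $L(h,4)$}

The sums in this section are level $2$ versions of the modular graph forms of D'Hoker and Green \cite{DG}. Our way of differentiating them is their holomorphic subgraph reduction.

A \emph{form of weight $(j,k)$} is a smooth function on the upper half-plane $\mathbb H$ with automorphy factor $(c\tau+d)^j(c\bar\tau+d)^k$ under $\Gamma(2)$ and at most polynomial growth at the cusps. For such a form put
\[
G':=2iy\,\partial_\tau G+jG .
\]
This operation is a derivation, and it changes the weight by $(1,-1)$. It kills $y$, which has weight $(-1,-1)$. Let $g_0=\eta^{12}(\tau)=\frac1{16}\vartheta_2^4\vartheta_3^4\vartheta_4^4$. For $G$ of weight $(6+k,k)$ define
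\[
\ip G:=\int_{\Gamma(2)\backslash\mathbb H}G\,\overline{g_0}\,y^{4+k}\,\d x\,\d y .
\]
Then $\ip{yG}=\ip G$. By Stokes' theorem, $\ip{G'}=0$ whenever $G'$ has such a weight.

Let $\fo,\fa,\fb,\fc$ be the classes of $0,1,\tau,1+\tau$ modulo $2$ in the lattice $\mathbb Z+\mathbb Z\tau$. In lattice sums we read $1/0$ as $0$. For a class $\fx$ put
\[
G_k^\fx=\sum_{p\in\fx}\frac1{p^k},\qquad
\varepsilon_\fx=\sum_{p\in\fx}\frac1{p^3\bar p},\qquad
\mu_\fx=\sum_{p\in\fx}\frac1{p^5\bar p},
\]
with Eisenstein summation for $k=2$. Sums of odd degree vanish, because $\fx=-\fx$. On a summand, the derivation acts as $-\sum\bar p\,\partial/\partial p$, taken over the lattice variables $p$. Thus $\varepsilon_\fx'=3G_4^\fx$.

Let $\lambda_\fa,\lambda_\fb,\lambda_\fc$ be the forms $-\frac\pi y\log|\vartheta_n/\eta|$ of weight $(1,1)$, for $n=2,4,3$ respectively. The classical $q$-expansions give
\begin{equation}\label{E:eis}
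\begin{gathered}
\lambda_\fx'=G_2^\fx-G_2^\fo,\qquad \lambda_\fa'-\lambda_\fb'=\tfrac{\pi^2}4\vartheta_3^4,\qquad \lambda_\fc'-\lambda_\fb'=\tfrac{\pi^2}4\vartheta_2^4,\\
(G_4^\fa,G_4^\fb,G_4^\fc)=\tfrac{\pi^4}{48}(\vartheta_3^4\vartheta_4^4,\ \vartheta_2^4\vartheta_3^4,\ -\vartheta_2^4\vartheta_4^4).
\end{gathered}
\end{equation}
The group $SL_2(\mathbb Z)$ acts on all these forms by permuting $\fa,\fb,\fc$, and it acts on $g_0$ by the sign of the permutation. So we have the \emph{sign rule}: permuting the labels $\fa,\fb,\fc$ in $G$ multiplies $\ip G$ by the sign.

\begin{lemma}\label{L:graph}
Let $T:=\ip{(\lambda_\fa'-\lambda_\fb')\varepsilon_\fc^2}$. Then $T=3\ip{\varepsilon_\fb\mu_\fa}$.
\end{lemma}

\begin{proof}
Let $\{\fx,\fy\}=\{\fa,\fc\}$. For $j,k\ge2$ define
\begin{align*}
K^\fx_{j,k}&=\sum_{s\in\fx,\ r\in\fb}\frac1{s^j(s+r)^k\,\bar s\bar r},\\
Z^\fx_{j,k}&=\sum_{p\in\fc,\ s\in\fx,\ r\in\fb}\Bigl(\frac1{p+s+r}-\frac1r\Bigr)\frac1{p^js^k\,\bar p\bar s\bar r}.
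\end{align*}
Define $K^\fx_{3,1}$ like $K^\fx_{j,k}$, with $(s+r)^{-1}-r^{-1}$ in place of $(s+r)^{-1}$. For a lattice point $w$, each of
\[
\sum_r\frac1{|r|}\Bigl|\frac1{r+w}-\frac1r\Bigr|,\qquad
\sum_r\Bigl|\frac1{(r+w)^2}-\frac1{r^2}\Bigr|,\qquad
\sum_r\frac{1+|w|}{|r||r+w|^2}
\]
is $O(\log(2+|w|))$. Hence our sums converge absolutely and locally uniformly, and so does the contribution of each variable to their derivatives. On the standard fundamental domain $|m|+|n|\ll|m\tau+n|\ll y(|m|+|n|)$, which gives polynomial growth.

\emph{Step 1: the derivatives.} Differentiating in a variable cancels its conjugate in the denominator. The sum over that variable is then holomorphic, and we evaluate it by the partial fraction expansion
\[
\frac1{s^j(s+r)^k}=\sum_{n=1}^j\frac{(-1)^{j-n}\binom{j+k-n-1}{k-1}}{r^{j+k-n}s^n}
+\sum_{n=1}^k\frac{(-1)^j\binom{j+k-n-1}{j-1}}{r^{j+k-n}(s+r)^n}.
\]
With $\delta=\lambda_\fx'-\lambda_\fy'$, this gives
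\begin{equation}\label{E:K}
\begin{aligned}
(K^\fx_{2,2})'&=-2\delta\varepsilon_\fb,\\
(K^\fx_{3,1})'&=\delta\varepsilon_\fb+\varepsilon_\fx(\lambda_\fy'-\lambda_\fb'),\\
(K^\fx_{2,4})'&=-4\delta\mu_\fb+2\varepsilon_\fy'\varepsilon_\fb,\\
(K^\fx_{4,2})'&=-4\delta\mu_\fb-2\varepsilon_\fx'\varepsilon_\fb,\\
(K^\fx_{3,3})'&=6\delta\mu_\fb+(\varepsilon_\fx'-\varepsilon_\fy')\varepsilon_\fb+\varepsilon_\fx\varepsilon_\fy'.
\end{aligned}
\end{equation}
The last terms of the second and fifth lines come from the variable $r$, and all other terms come from $s$.

For the triple sums, let $w\neq0$ be a lattice point and put $\gamma=G_2^\fx-G_2^{\fx+w}$. The same expansion gives
\[
-\sum_{p\in\fx,\ p\ne-w}\frac{\partial}{\partial p}\frac1{p^j(p+w)}=
\begin{cases}
-\gamma w^{-2}+3\nu w^{-4},&j=2,\\
\varepsilon_\fx'w^{-1}+\gamma w^{-3}-6\nu w^{-5},&j=3,\\
-\varepsilon_\fx'w^{-2}-\gamma w^{-4}+10\nu w^{-6},&j=4.
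\end{cases}
\]
Here $\nu=1$ if $w\in\fx$, to account for the omitted term, and $\nu=0$ otherwise. Consequently
\begin{align}
(Z^\fc_{3,3})'&=2\varepsilon_\fc'K^\fc_{3,1}+2(\lambda_\fc'-\lambda_\fb')K^\fc_{3,3},\label{E:Z1}\\
(Z^\fc_{4,2})'&=-\varepsilon_\fc'K^\fc_{2,2}-(\lambda_\fc'-\lambda_\fb')(K^\fc_{2,4}+K^\fc_{4,2}),\label{E:Z2}\\
(Z^\fa_{4,2})'&=-\varepsilon_\fc'K^\fa_{2,2}-\lambda_\fc'K^\fa_{2,4}-\lambda_\fa'K^\fc_{4,2}+10K^\fa_{2,6}+3K^\fc_{4,4}.\label{E:Z3}
\end{align}
The variable $r$ contributes nothing here. In \eqref{E:Z1} and \eqref{E:Z2} this is because $p+s\in\fo$, and in \eqref{E:Z3} it is because $\sum p^{-4}\bar p^{-1}=0$.

\emph{Step 2: a homogeneous relation.} Put $B=\ip{\varepsilon_\fb'\varepsilon_\fc(\lambda_\fc-\lambda_\fa)}$. Subtract $\frac32$ times \eqref{E:Z2} from \eqref{E:Z1} and apply $\ip{\cdot}$. Move the derivatives onto the sums $K$ and use \eqref{E:K}. The terms in $\mu_\fb$ cancel, leaving
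\[
0=2T+\ip{\varepsilon_\fb\varepsilon_\fc(\lambda_\fa'-\lambda_\fc')}
+\ip{(\lambda_\fc-\lambda_\fb)(\varepsilon_\fa'\varepsilon_\fb-\varepsilon_\fc'\varepsilon_\fb+2\varepsilon_\fa'\varepsilon_\fc)}.
\]
Integrating the middle term by parts turns this into
\begin{multline*}
0=2T+B+\ip{\varepsilon_\fc'\varepsilon_\fb(\lambda_\fb-\lambda_\fa)}\\
-\ip{\varepsilon_\fa'\varepsilon_\fb(\lambda_\fb-\lambda_\fc)}+2\ip{\varepsilon_\fa'\varepsilon_\fc(\lambda_\fc-\lambda_\fb)}.
\end{multline*}
By the sign rule the three brackets are $-B$, $B$ and $-B$. Hence $2T=3B$.

\emph{Step 3: an inhomogeneous relation.} Treat \eqref{E:Z3} in the same way. Its first three terms give
\[
-2\ip{\varepsilon_\fb\varepsilon_\fc(\lambda_\fa'-\lambda_\fc')}+2\ip{\varepsilon_\fc'\varepsilon_\fb(\lambda_\fc-\lambda_\fa)}
+4\ip{(\lambda_\fa-\lambda_\fc)(\lambda_\fa'-\lambda_\fc')\mu_\fb}.
\]
The last bracket vanishes by the sign rule, and the other two terms add up to $-2B$. Since $\ip{K^\fc_{4,4}}=-\ip{K^\fa_{4,4}}$, we obtain
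\[
2B=\ip{10K^\fa_{2,6}-3K^\fa_{4,4}}.
\]
Let $H_{j,k}$ be the sum $K^\fa_{j,k}$ with an extra factor $\bar s+\bar r$ in the denominator. From
$\frac1{\bar r(\bar s+\bar r)}=\frac1{\bar s\bar r}-\frac1{\bar s(\bar s+\bar r)}$ we get
\[
H_{2,5}'=5K^\fa_{2,6}+2K^\fa_{3,5}-2\varepsilon_\fa\mu_\fc,\qquad H_{3,4}'=4K^\fa_{3,5}+3K^\fa_{4,4}.
\]
The relation $\ip{2H_{2,5}'-H_{3,4}'}=0$ now shows that $B=2\ip{\varepsilon_\fa\mu_\fc}=2\ip{\varepsilon_\fb\mu_\fa}$.
\end{proof}

\begin{theorem}\label{T:g7}
We have $\displaystyle\frac T{\ip{g_0}}=-\frac{15\pi^6}{128}\,\frac{L(g,7)}{L(g,5)}$.
\end{theorem}

\begin{proof}
Suppose that $G=\sum c_nq^n$ is a modular form of weight $k$ with $c_n=c_1\sigma_{k-1}(n)$ for odd $n$. Put $S=\sum_{p\in\fa}p^{k-6-j}\bar p^{-j}$. Only odd powers of $q$ occur in $g_0$, so Rankin's unfolding to the strip $0\le x\le2$ gives
\[
\ip{GS}=4c_1\frac{\Gamma(5+j)}{(2\pi)^{5+j}}L(g,5+j)L(g,6+j-k).
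\]
The zeta factor from the imprimitive $p$ cancels the one in the denominator of the convolution. We need two cases, and everything converges absolutely in both.

First take $G=\lambda_\fc'-\lambda_\fb'$ and $j=0$. Then $k=2$ and $c_1=4\pi^2$, and $GS=\pi^6g_0/12$ by \eqref{E:eis}. Hence
\[
\ip{g_0}=144\pi^{-9}L(g,5)L(g,4).
\]
This number is positive, so both $L$-values are nonzero. Next take $G=G_4^\fb$ and $j=2$. Then $k=4$, $c_1=\pi^4/3$ and $S'=4\mu_\fa$. Hence
\[
\ip{\varepsilon_\fb\mu_\fa}=-\tfrac34\ip{GS}=-\tfrac{45}8\pi^{-3}L(g,7)L(g,4).
\]
Divide, and apply Lemma~\ref{L:graph}.
\end{proof}

One of the double sums also has a closed form at $\tau=i$. Let $K$ be the sum $K^\fa_{2,2}$ with $\fb$ and $\fc$ interchanged. By \eqref{E:K},
\begin{equation}\label{E:Kprime}
K'=-2(\lambda_\fa'-\lambda_\fb')\varepsilon_\fc .
\end{equation}

\begin{lemma}\label{L:CM}
We have $K(i)=3L(h,4)$.
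\end{lemma}

\begin{proof}
Here $\fa=1+2\mathbb Z[i]$ and $\fb=i\fa$. Since $h=\frac12\sum_{p\in\fa}p^2q^{2|p|^2}$, we have $S:=\sum_{p\in\fa}p^{-4}\bar p^{-2}=2L(h,4)$. For $p,u\in\fa$ write $r=p+iu$ and $s=p+u$. Averaging over $\pm u$ shows that
\[
K(i)=\sum_{p,u}\frac1{p^2u^2\bar p\bar r}=\sum_{p,u}\frac1{p^2u^2(\bar p^2+\bar u^2)}.
\]
The terms of the first sum with $s=0$ give $S/(1+i)$. For the others we use
\[
\frac1{\bar p\bar r}=\frac i{\bar p\bar s}+\frac{1-i}{\bar r\bar s}.
\]
By symmetry in $p$ and $u$,
\begin{equation}\label{E:half}
\sum_{s\ne0}\frac1{p^2u^2\bar p\bar s}=\frac12\sum_{s\ne0}\frac1{p^2u^2\bar p\bar u}=\frac S2 .
\end{equation}
Since $r^2=p^2-u^2+2ipu$, it follows that
\[
K(i)=\frac S2+(1-i)\sum_{s\ne0}\frac1{r^2\bar r\bar s}\Bigl(\frac1{u^2}-\frac1{p^2}+\frac{2i}{pu}\Bigr).
\]
The three parts converge absolutely. Write $r=(1-i)w$ and $s=(1+i)\sigma$, so that $w\in\fa\cup\fb$, $p=w+\sigma$ and $u=i\sigma-w$. For fixed $w$, the range of $\sigma$ is invariant under multiplication by $i$. Summing over discs therefore gives
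\[
\sum_\sigma\frac r{pu\bar\sigma}=\sum_\sigma\frac1{\bar\sigma}\Bigl(\frac1{i\sigma-w}+\frac i{w+\sigma}\Bigr)=0 .
\]
In the two remaining parts take $(u,-w)$ and $(p,w)$ as summation variables. The result is
\[
K(i)=\frac S2-\frac12\sum_{p\in\fa,\ w\in\fa\cup\fb}\frac1{p^2w^2\bar w(\bar p-\bar w)}.
\]
In the last sum, the terms with $w\in\fb$ give $-K(i)$, after averaging over $\pm w$. Those with $w\in\fa$ give $-S/2$, by \eqref{E:half}. Hence $K(i)=3S/2$.
\end{proof}

\section{A formula for $\zeta(5)/\pi^4$ and proof of the main theorem}

Let $v=\log\frac\alpha{1-\alpha}$, taken to be real on the imaginary axis, and let
\[
E:=\vartheta_2^4\vartheta_4^4=16\sum_{m\ge1,\ n\ge1\text{ odd}}(-1)^{m-1}m^3q^{mn},\qquad \kappa:=\frac{14\zeta(3)}{\pi^3}.
\]
On the axis put $N_j(y)=\int_y^\infty u^jE(u)\,\d u$ for $j=0,1,2$. The Mellin transform of $E$ is $16\pi^{-s}\Gamma(s)(1-2^{4-s})(1-2^{-s})\zeta(s)\zeta(s-3)$, and $E(1/y)=y^4E(y)$. Hence
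\[
N_0(0)=N_2(0)=\kappa,\quad N_1(0)=\tfrac12,\quad N_j(1/y)=N_{2-j}(0)-N_{2-j}(y).
\]
Using $v$ as a coordinate on the axis, define
\[
X:=\int_{-\infty}^\infty N_1(\tfrac12-N_1)\,\d v,\qquad Y:=\int_{-\infty}^\infty N_0(\kappa-N_2)\,\d v .
\]

The next lemma is a known Fourier--Legendre expansion in probabilistic form. We include a short proof.

\begin{lemma}\label{L:law}
The variable $\alpha_4$ has density $\frac2\pi F(\alpha)F(1-\alpha)$. Equivalently, $\alpha_4\le\alpha(y)$ with probability $2N_1(y)$.
\end{lemma}

\begin{proof}
By \eqref{E:classical} this density corresponds to $2yE\,\d y$, so it has mass $1$. Call it $p$, and put $\xi=2\alpha-1$ and $D=(1-\xi^2)\,\d/\d\xi$. Both factors of $p$ satisfy $D^2F=\frac14(1-\xi^2)F$, so
\[
\frac{\d}{\d\xi}D^2p=Dp-\xi p.
\]
Multiply by $P_l$ and integrate by parts. The boundary terms vanish, and we obtain
\[
(l^2+l+1)\int p\,DP_l\,\d\xi=(2l^2+2l+1)\int p\,\xi P_l\,\d\xi .
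\]
For $c_l=\int pP_l\,\d\alpha$, this says $(l+1)^4c_{l+1}=l^4c_{l-1}$. Thus $c_l=P_l(0)^4$, in agreement with Lemma~\ref{L:walk}.
\end{proof}

\begin{theorem}\label{T:zeta5}
We have $\displaystyle X-Y=\frac{93\zeta(5)}{\pi^4}-\frac{7\zeta(3)}{\pi^2}$.
\end{theorem}

\begin{proof}
Let $\psi$ be the digamma function, and put
\[
b_n=\sum_{j=0}^{n-1}(j+\tfrac12)^{-2}=\tfrac{\pi^2}2-\psi^{(1)}(n+\tfrac12).
\]
With $F_c(\alpha)={}_2F_1(\frac12+c,\frac12-c;1;\alpha)$, define
\[
W(\alpha):=-\frac1{\pi^2}\frac{\partial F_c(\alpha)}{\partial(c^2)}\bigg|_{c=0}=\frac1{\pi^2}\sum_{n\ge1}a_n^2b_n\alpha^n .
\]
The hypergeometric equation and \eqref{E:classical} show that $u=W(\alpha)/F(\alpha)$ satisfies $u_{yy}=E$. Hence $u=N_1-yN_0$, and
\[
\tilde u:=W(1-\alpha)/F(\alpha)=yu(1/y)=y(\tfrac12-N_1)-(\kappa-N_2).
\]
The integrand of $X-Y$ is the Wronskian $u\tilde u_y-u_y\tilde u$. In the variable $\alpha$ this gives
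\[
X-Y=2\pi\int_0^1W(1-\alpha)\,\d W(\alpha).
\]
By Gauss's summation theorem,
\[
\int_0^1\alpha^{n-1}F_c(1-\alpha)\,\d\alpha=\frac{\Gamma(n)^2}{\Gamma(n+\frac12+c)\Gamma(n+\frac12-c)}.
\]
Differentiate in $c^2$ and sum the resulting positive terms:
\[
X-Y=\frac2{\pi^4}\sum_{n\ge1}\frac{b_n(\pi^2/2-b_n)}n=\frac8{\pi^4}\int\omega_1\omega_0\omega_1\omega_1\omega_0 .
\]
Here $\omega_0=\d t/t$, $\omega_1=2\,\d t/(1-t^2)$, and the integral is iterated over $0<t_1<\dots<t_5<1$. The substitution $t\mapsto(1-t)/(1+t)$, which gives the duality of Kaneko and Tsumura \cite{KT}, turns it into
\[
J:=\int\omega_1\omega_0\omega_0\omega_1\omega_0=\sum_{n\ge1}\frac1{n^2}\sum_{j=0}^{n-1}\frac1{(2j+1)^3}.
\]

The residues of $\pi\cot(\pi s)\psi^{(2)}(\frac12+s)/s^2$ add up to zero. At the nonzero integers they total $32J-\frac{14}3\pi^2\zeta(3)$, because
\[
\psi^{(2)}(\tfrac12\pm n)=-14\zeta(3)+16\sum_{j=0}^{n-1}(2j+1)^{-3}.
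\]
At $0$ the residue is $\frac{14}3\pi^2\zeta(3)-372\zeta(5)$. At the negative half-integers the residues total $28\pi^2\zeta(3)$. Therefore $8J=93\zeta(5)-7\pi^2\zeta(3)$.
\end{proof}

It remains to connect these integrals with the lattice sums. We use equivariant Eisenstein integrals in the sense of Brown \cite{Brown}. Let $V_k$ be the space of real polynomials of degree at most $k$ in a variable $t$. On $V_k$-valued functions and differentials, $\gamma\in SL_2(\mathbb Z)$ acts by $\omega(\tau,t)\mapsto(ct+d)^k\omega(\gamma\tau,\gamma t)$. Let $\iota$ be the map $\tau\mapsto-1/\tau$.

Call a closed $\Gamma(2)$-invariant differential \emph{parabolic} if, for each cusp, it has a primitive invariant under the stabilizer of that cusp. The Eichler--Shimura theorem \cite[Ch.~8]{Shimura} says that a parabolic differential has the form
\[
2\Re\bigl(G(\tau)(\tau-t)^k\,\d\tau\bigr)+\d\Phi,
\]
with $G\in S_{k+2}(\Gamma(2))$ and $\Phi$ invariant. Recall that $S_4(\Gamma(2))=0$ and $S_6(\Gamma(2))=\mathbb Cg_0$.

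Separate real and imaginary parts as follows:
\[
v=\ell+i\theta,\qquad i\kappa+\int_\tau^{i\infty}E(z)(z-t)^2\,\d z=\rho+i\cE .
\]
On the imaginary axis $\theta=0$, $\rho=2N_1t$ and $\cE=N_0t^2+\kappa-N_2$. The period $\int_0^{i\infty}E(z)(z-t)^2\,\d z$ equals $t+i\kappa(t^2-1)$. It follows that $\cE$ and $\d\rho$ are invariant under $\iota$ and $\tau\mapsto\tau+2$, and hence under $\Gamma(2)$. Also, $\ell$ and $\d\theta$ are $\Gamma(2)$-invariant and change sign under $\iota$.

Write $\flat$ for evaluation at $t=\bar\tau$. This commutes with $\partial=\partial_\tau$.

\begin{lemma}\label{L:phi}
There is a $\Gamma(2)$-invariant function $\varphi\colon\mathbb H\to V_2$ such that $\d\varphi=\ell\,\d\rho+\cE\,\d\theta$. It changes sign under $\iota$ and decays exponentially at the cusp $1$. Its coefficient $\varphi_1$ of $t$ tends to $-\pi\kappa$ as $\tau\to i\infty$. Moreover,
\begin{equation}\label{E:flat}
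\cE^\flat=-\frac{64}{\pi^4}y^3\varepsilon_\fc,\qquad \varphi^\flat=i\ell\cE^\flat+\frac{256i}{\pi^5}y^4K .
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ and $\rho+i\cE$ are holomorphic, we have
\begin{equation}\label{E:CR}
\d\ell\wedge\d\rho=\d\theta\wedge\d\cE,\qquad \d\theta\wedge\d\rho=-\d\ell\wedge\d\cE .
\end{equation}
So $\ell\,\d\rho+\cE\,\d\theta$ is closed. At $i\infty$ it equals $\kappa\,\d\theta$ up to exponentially small terms. The primitive $\kappa\theta-\pi\kappa t+o(1)$ is invariant under $(\tau,t)\mapsto(\tau+2,t+2)$. The cusp $0$ is handled by applying $\iota$. At the cusp $1$ we have $\alpha/(1-\alpha)\to-1$, so the differential decays exponentially.

The differential is therefore parabolic, and $\varphi$ exists. It is unique, so it changes sign under $\iota$. At $i\infty$ it differs from the primitive above by a translation-invariant polynomial, that is, by a constant. Its limit at the cusp $1$ changes sign under the unipotent map $\tau\mapsto2-1/\tau$, so this limit is zero.

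Next, $\partial\rho=i\,\partial\cE$, $\partial\theta=-i\,\partial\ell$ and $2\,\partial\ell=\pi i\vartheta_3^4$. Hence
\begin{equation}\label{E:dphi}
\partial\varphi=i(\ell\,\partial\cE-\cE\,\partial\ell),
\end{equation}
and we find
\[
(\cE^\flat)'=4y^3E,\qquad (\varphi^\flat-i\ell\cE^\flat)'=2\pi iy\,\vartheta_3^4\,\cE^\flat.
\]
By \eqref{E:eis} and \eqref{E:Kprime}, the two sides of each formula in \eqref{E:flat} have the same derivative. Their difference is the conjugate of a holomorphic modular form of weight $-2$, and so it vanishes.
\end{proof}

\begin{theorem}\label{T:period}
We have $\pi\kappa+2X+Y=23040L(g,7)/\pi^8$.
\end{theorem}

\begin{proof}
Consider the invariant $V_4$-valued differential
\[
\Omega=\varphi\,\d\rho-\tfrac12\cE^2\,\d\ell .
\]
It is closed by \eqref{E:CR}. It changes sign under $\iota$ and decays exponentially at the cusp $1$. At $i\infty$ it has the translation-invariant primitive $-\frac12\kappa^2\ell+o(1)$. So it is parabolic, and for some $A\in\mathbb C$,
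\begin{equation}\label{E:ES}
\Omega=2\Re\bigl(Ag_0(\tau)(\tau-t)^4\,\d\tau\bigr)+\d\Phi .
\end{equation}

By \eqref{E:dphi}, the coefficient of $\d\tau$ in $\Omega$ is
\[
\partial\bigl(i\varphi\cE+\tfrac12\ell\cE^2\bigr)-2\cE^2\,\partial\ell.
\]
Take the coefficient of $\d\tau$ in \eqref{E:ES}, set $t=\bar\tau$, and apply $\ip{\cdot}$. The exact terms drop out, and \eqref{E:eis} and \eqref{E:flat} give
\[
16A\ip{g_0}=-\pi i\ip{\vartheta_3^4(\cE^\flat)^2}=-2^{14}i\pi^{-9}T.
\]
By Theorem~\ref{T:g7},
\begin{equation}\label{E:A}
A=\frac{120i\,L(g,7)}{\pi^3L(g,5)} .
\end{equation}

Now integrate the coefficient of $t^2$ in \eqref{E:ES} from $0$ to $i\infty$. Near $i\infty$, the polynomial $\Phi$ is independent of $t$ up to $o(1)$. Near $0$, it is a multiple of $t^4$ up to $o(1)$. So $\d\Phi$ contributes nothing.

On the left side, $\ell$ decreases along the path, and $-\frac12\cE^2\,\d\ell$ contributes $Y$. On the axis $\d\varphi_1=2\ell\,\d N_1$, and $\int\ell\,\d N_1=0$ by symmetry. Two integrations by parts then give
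\[
\int2\varphi_1\,\d N_1=\pi\kappa-\int\ell\,\d(2N_1^2-N_1)=\pi\kappa+2X .
\]
Writing $M_j=\int_0^\infty g_0(iy)y^{j-1}\,\d y$, we conclude that
\[
\pi\kappa+2X+Y=2\Re(-6iAM_3).
\]

Finally, split the path in $\int_0^{i\infty}g_0(z)z^4\,\d z$ at the cusp $1$. The form $g_0$ has multiplier $-1$ under both $z\mapsto z+1$ and $z\mapsto z/(z+1)$, so
\[
\int_0^{i\infty}g_0(z)\bigl(2z^4+(z+1)^4\bigr)\,\d z=0.
\]
Thus $3M_5-6M_3+M_1=0$. Since $M_1=M_5$, we get $M_3=\frac23M_5=16L(g,5)/\pi^5$. The theorem now follows from \eqref{E:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We have already proved \eqref{E:split}, and \eqref{E:6} is Theorem~\ref{T:six}. By \cite[Thm.~3.1]{PRS}, the left side of \eqref{E:series} equals $4\log2-14\zeta(3)/\pi^2$ when $d=4$. Hence $\m(C_4)=7\zeta(3)/\pi^2=\pi\kappa/2$. Together with \eqref{E:PRS} and \eqref{E:split}, this gives \eqref{E:4}.

For \eqref{E:5}, note that $\m(C_1)=0$ and $v_1=0$. Lemmas~\ref{L:law} and~\ref{L:phi} give
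\[
\varphi_1(i)=-\pi\kappa+\int_1^\infty2\ell\,yE\,\d y=-\pi\kappa-\tfrac12\EE|v_4|.
\]
By \eqref{E:add}, this number is $-2\m(C_5)$. Since $\ell(i)=0$, formula \eqref{E:flat} and Lemma~\ref{L:CM} yield
\[
2\m(C_5)=\Im\varphi^\flat(i)=\frac{256}{\pi^5}K(i)=\frac{768}{\pi^5}L(h,4).
\]

For \eqref{E:8}, let $\Pi=2N_1$ be the distribution function of $v_4$. Then
\[
\EE|v_4-\tilde v_4|=2\int_{-\infty}^\infty\Pi(1-\Pi)\,\d v=8X,
\]
so $\m(C_8)=\pi\kappa+2X$ by \eqref{E:add}. Adding Theorems~\ref{T:zeta5} and~\ref{T:period} gives
\[
\frac32(\pi\kappa+2X)=\frac{23040}{\pi^8}L(g,7)+\frac{93\zeta(5)}{\pi^4},
\]
which is \eqref{E:8}.
\end{proof}

\section{Concluding remarks}

By \eqref{E:jensen}, $\m(C_d)$ is also the measure of the upper left entry of $M(x_1)\cdots M(x_d)$. Putting $z_j=-x_j^{-2}$ removes one variable:
\[
\m(C_d)=\m\Biggl(\sum_{e\in\{0,1\}^{d-1}}(-1)^{e_1e_2+\dots+e_{d-2}e_{d-1}}z_1^{e_1}\cdots z_{d-1}^{e_{d-1}}\Biggr).
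\]
So \eqref{E:5}--\eqref{E:8} evaluate the measures of the multivariable Rudin--Shapiro polynomials in four, five and seven variables. The series \eqref{E:series} gives the approximate values $1.2446$, $1.57206$ and $2.27085$, in agreement with Theorem~\ref{T:main}.

We have not evaluated the other summand of \eqref{E:split} for $d\ge5$, so we do not have a formula for $\m(R_{d,2^d})$ in $L$-values alone. What we have for $d=6$ is
\[
\m(R_{6,64})=-16L'(f,-1)+\sum_{n\ge0}\frac{a_n^6}{2n+1}.
\]
In the proof of Lemma~\ref{L:six}, the endpoint $\tau=i$ disappears from the difference of the two integrals \eqref{E:both}. We see no way to remove it from their sum. We also have no formula for $\m(C_7)$, or for $\m(C_d)$ with $d\ge9$.

Finally, \cite{PRS} asks whether $\m(R_{4,16i})$ is related to a Rankin--Selberg $L$-value. We do not answer this question, but Theorem~\ref{T:FE} with $r=e^{\pi i/4}$ gives it a new form:
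\[
\m(R_{4,16i})=2\m(C_4-4\sqrt2).
\]

\end{document}
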